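# A short proof of approximation by uniform domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rajala proved that every bounded domain in a doubling quasiconvex metric space can be approximated from inside and outside by uniform domains. His proof rests on a covering by balls whose radii are chosen inductively so as to leave no narrow gaps. We give a shorter, self-contained proof that needs no such covering. We start from an arbitrary net and fill in every ball that is close to many net points for its size.

## 1. Introduction

Balls are open, $B(A,r)=\bigcup_{a\in A}B(a,r)$, and $\operatorname{dist}(z,\emptyset)=\infty$. A *domain* is a nonempty connected open set.

A metric space $(X,d)$ is *doubling* if there is an integer $C_d$ such that every ball can be covered by $C_d$ balls of half the radius. It is *quasiconvex* if there is a constant $C_q$ such that any $x,y\in X$ are joined by a curve of length at most $C_q\,d(x,y)$. A domain $U$ is *uniform* if there is a constant $C_u$ such that any $x,y\in U$ are joined by a curve $\gamma$ in $U$ with

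$$
\ell(\gamma)\le C_u\,d(x,y),\qquad 
\min\{\ell(\gamma_{x,z}),\ell(\gamma_{z,y})\}\le C_u\operatorname{dist}(z,X\setminus U)\quad\text{for all } z\in\gamma .
$$

Here $\gamma_{x,z}$ and $\gamma_{z,y}$ are the parts of $\gamma$ before and after $z$.

**Theorem** (Rajala [5, Theorem 1.1]). *Let $X$ be a doubling quasiconvex metric space, let $\Omega\subset X$ be a bounded domain, and let $\varepsilon>0$. Then there are uniform domains $\Omega_I\subset\Omega\subset\Omega_O$ such that*

$$
\Omega_O\subset B(\Omega,\varepsilon)\qquad\text{and}\qquad X\setminus\Omega_I\subset B(X\setminus\Omega,\varepsilon).
$$

### Previous work

To my knowledge, the proof in [5] is the only earlier one. Björn, Björn and Lahti [1, Theorem 3.1] observed that, for the inner approximation, the same proof only needs $\Omega$ to be doubling. Koivu, Lučić and Rajala [3] use perimeter minimization to approximate domains in measure by closed $BV$-extension sets, but these need not be uniform.

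Rajala first constructs, at each scale $r$, a covering by balls $B(x_i,r_i)$ with

$$
d(x_i,x_j)-r_i-r_j\notin(0,cr)\quad\text{for all } i,j .
$$

The radii are chosen one after another, each by a pigeonhole argument involving the earlier choices. He then grows the domain by adding such balls at geometrically decreasing scales. Uniformity is checked in three regimes, one of which uses a compactness argument in the completion.

### What is new

We prove the theorem as stated, without assuming completeness or the existence of geodesics. There are two simplifications.

1. **The separated covering is eliminated.** We use any net, with equal radii, and enlarge a set by one explicit rule: include a ball of radius $4^ncr$ if it meets more than $n$ balls of the net. Narrow gaps may remain, but they are harmless. If two included balls are close, then either a ball of the net links them, or the rule includes a ball that contains both.

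2. **One argument handles all pairs of points and both approximations.** We start from a finite union of balls and curves. All pairs are then joined by the same three-part curve, and the compactness argument for distant pairs is not needed.

From [5] we keep the passage to the length metric, the joining of finitely many points to a base point, and the scheme of growing a set through geometric scales and descending through them. Tying the radius of a ball to a count is an idea familiar from Cartan's covering lemma [2]. No result from either paper is used.

## 2. The proof

Replace $d$ by the induced length metric $d_\ell$, which satisfies $d\le d_\ell\le C_qd$. This preserves the doubling property and the classes of bounded domains and uniform domains, and it can only shrink $\varepsilon$-neighbourhoods. So we may assume that $X$ is a length space, with doubling constant $C_d$. In a length space:

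> **(L)** Every point of a ball $B(z,\rho)$ is joined to $z$, within that ball, by a curve of length less than $\rho$.

Put $N=C_d^2$ and $c=4^{-N}$.

### Enlarging a set

**Lemma.** *For every nonempty $E\subset X$ and every $r>0$ there is a set $F\subset X$ such that:*

* **(a)** *$B(E,cr)\subset F$;*
* **(b)** *every point of $F$ is joined to a point of $E$ by a curve in $F$ of length less than $3r$;*
* **(c)** *any $x,y\in F$ with $d(x,y)<cr$ are joined by a curve in $F$ of length less than $6r$.*

*Proof.* Let $P$ be a maximal subset of $E$ whose points are at mutual distance at least $r$. Call the balls $B(p,r)$, $p\in P$, *cells*. They cover $E$. A ball of radius at most $r$ meets at most $N$ cells, because their centres lie in a ball of radius $2r$, which is covered by $N$ balls of radius $r/2$.

Call a ball $B(z,4^ncr)$, with $z\in X$ and $n\in\{0,\dots,N\}$, *heavy* if it meets more than $n$ cells. By the preceding count, this forces $n<N$. Define

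$$
F=\text{the union of all heavy balls}.
$$

Every ball of radius $cr$ centred in a cell is heavy. Hence $F$ contains all cells, and (a) holds. Every heavy ball meets a cell, whose centre lies in $E$, so (b) follows from (L).

For (c), take heavy balls $B=B(z,4^ncr)\ni x$ and $B'=B(z',4^mcr)\ni y$, where $m\le n$ by symmetry. Let $Q$ be a cell that meets $B'$.

If $Q$ meets $B$, then (L) joins $x$ to $y$ in $B\cup Q\cup B'\subset F$ with length less than $6r$.

If $Q$ does not meet $B$, consider $4B=B(z,4^{n+1}cr)$. This ball contains $B'$, since every $w\in B'$ satisfies

$$
d(z,w)\le d(z,x)+d(x,y)+d(y,w)<(4^n+1+2\cdot4^m)\,cr\le 4^{n+1}cr .
$$

So $4B$ meets $Q$ in addition to all the cells that meet $B$. It is therefore heavy, and (L) joins $x$ to $y$ in $4B\subset F$ with length less than $2r$. ∎

### Proof of the theorem

It suffices to find a uniform domain $U$ with $K\subset U\subset G$ for each of the two pairs

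$$
(K,G)=\bigl(\Omega,\;B(\Omega,\varepsilon)\bigr)
\qquad\text{and}\qquad
(K,G)=\bigl(X\setminus B(X\setminus\Omega,\varepsilon),\;\Omega\bigr).
$$

In both cases $K$ is bounded, $G$ is a domain, and $B(K,\varepsilon)\subset G$. We use only these three facts.

**Construction.** Fix $o\in G$. By (L), the set of points joined to $o$ by a rectifiable curve in $G$ is open and closed in $G$, so it is all of $G$. By doubling, $K$ is covered by finitely many balls of radius $\varepsilon/4$ that meet $K$. Join their centres to $o$ by rectifiable curves in $G$, and let $U_0$ be the union of $\{o\}$, these balls and these curves.

There is $L<\infty$ such that any two points of $U_0$ are joined in $U_0$ by a curve of length at most $L$. The balls lie in $B(K,\varepsilon/2)$ and the curves are compact, so $B(U_0,4r_0)\subset G$ for some $r_0>0$.

Put $\delta=c/9$ and $r_k=\delta^kr_0$. Let $U_{k+1}$ be the set given by the lemma for $E=U_k$ and $r=r_k$, and let

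$$
U=\bigcup_{k\ge0}U_k\supset K .
$$

By (a), the sets $U_k$ increase, $U$ is open, and

$$
\operatorname{dist}(z,X\setminus U)\ge cr_k\qquad\text{for all } z\in U_k. \tag{1}
$$

**Descent.** For every $x\in U$ and $k\ge0$ there is a curve $\alpha$ in $U$ from $x$ to a point $x'\in U_k$ with

$$
\ell(\alpha)<4r_k,\qquad \ell(\alpha_{x,z})\le\frac{4}{c\delta}\operatorname{dist}(z,X\setminus U)\quad\text{for all } z\in\alpha. \tag{2}
$$

Indeed, choose $m>k$ with $x\in U_m$ and apply (b) successively for $j=m-1,\dots,k$. The piece with index $j$ lies in $U_{j+1}$, ends in $U_j$, and has length less than $3r_j$. If $z$ lies on this piece, then $\ell(\alpha_{x,z})\le\sum_{i\ge j}3r_i<4r_j$, while $\operatorname{dist}(z,X\setminus U)\ge c\delta r_j$ by (1). This proves (2).

Taking $k=0$ shows that $U\subset B(U_0,4r_0)\subset G$.

**Uniformity.** Let $x,y\in U$ be distinct, and let $k\ge0$ be the least integer with $r_{k+1}\le d(x,y)$. Descend from $x$ and $y$ to points $x',y'\in U_k$ as in (2).

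The points $x'$ and $y'$ are joined in $U_k$ by a curve $\beta$ of length at most $Mr_k$, where $M=\max\{L/r_0,\,6/\delta\}$. For $k=0$ this holds by the choice of $L$. For $k\ge1$ it follows from (c) with $r=r_{k-1}$, because then $d(x,y)<r_k$ and so

$$
d(x',y')<4r_k+r_k+4r_k=cr_{k-1}.
$$

The two descents and $\beta$ form a curve $\gamma$ in $U$ from $x$ to $y$, with

$$
\ell(\gamma)\le(M+8)\,r_k\le\frac{M+8}{\delta}\,d(x,y).
$$

For $z$ on either descent, (2) gives the second uniformity inequality. For $z\in\beta\subset U_k$, (1) gives

$$
\ell(\gamma)\le \frac{M+8}{c}\operatorname{dist}(z,X\setminus U).
$$

Hence $U$ is connected, and it is uniform with $C_u=(M+8)/(c\delta)$. ∎

## 3. Complements

The following remarks are not needed for the theorem.

**3.1. Dependence of the constant.** *The uniformity constant of $\Omega_O$ can be bounded in terms of $C_d$, $C_q$ and $\operatorname{diam}(\Omega)/\varepsilon$ alone.*

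Indeed, these data bound the number $s$ of balls needed to cover $K=\Omega$ in the construction. Since $\Omega$ is connected, any two of these balls are linked by a chain of distinct balls of the cover in which consecutive balls intersect. So we may take $U_0$ to be just the union of the balls, with $L=s\varepsilon/2$ and $r_0=\varepsilon/8$. Then $L/r_0=4s$.

**3.2. A better value of $c$.** We used powers of $4$ for brevity. Linearly growing radii make $1/c$ polynomial in $C_d$, as it is in [5].

Take $N=C_d^3$, which bounds the number of cells meeting a ball of radius $2r$. Put $c=1/(2N)$ and $\rho_n=(2n-1)cr$. For $1\le n\le N$, call a ball of radius $\rho_n$ heavy if it meets at least $n$ cells.

The proof of the lemma changes only when $B=B(z,\rho_n)$ and $B'=B(z',\rho_m)$ meet no common cell. In that case, join $z$ to $z'$ by a curve of length less than $\rho_n+\rho_m+cr=\rho_{n+m}$. On it choose $w$ with $d(w,z)\le\rho_m$ and $d(w,z')\le\rho_n+cr$. The ball $B(w,\rho_{n+m})$ contains $B\cup B'$, so it meets at least $n+m$ cells. Its radius is less than $2r$, so $n+m\le N$ and the ball is heavy.

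**3.3. Spaces without rectifiable curves.** Uniform domains are also defined with the diameters of curves in place of their lengths; see for example [4, Section 2.2]. *With that definition, the theorem holds in every doubling space in which any two points $x,y$ are joined by a curve of diameter at most $C\,d(x,y)$.*

To see this, replace $d$ by the metric $d'(x,y)=\inf_\gamma\operatorname{diam}\gamma$, where $\gamma$ runs over the curves from $x$ to $y$. Then $d\le d'\le Cd$. By considering subcurves, one sees that every curve has the same diameter for $d'$ as for $d$. Hence (L) holds for $d'$ with diameter in place of length.

Apart from (L), Section 2 uses only three properties of length. It is subadditive under concatenation, it does not increase on passing to a subcurve, and it is at least the distance between the endpoints. Diameter has all three properties, so the same proof applies.

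## References

1. A. Björn, J. Björn and P. Lahti, *Removable sets for Newtonian Sobolev spaces and a characterization of $p$-path almost open sets*, Rev. Mat. Iberoam. 39 (2023); arXiv:2105.09012.
2. H. Cartan, *Sur les systèmes de fonctions holomorphes à variétés linéaires lacunaires et leurs applications*, Ann. Sci. École Norm. Sup. (3) 45 (1928), 255–346.
3. J. Koivu, D. Lučić and T. Rajala, *Approximation by BV-extension sets via perimeter minimization in metric spaces*, Int. Math. Res. Not. (2024), doi:10.1093/imrn/rnae048.
4. M. Murugan, *Heat kernel for reflected diffusion and extension property on uniform domains*, arXiv:2304.03908.
5. T. Rajala, *Approximation by uniform domains in doubling quasiconvex metric spaces*, Complex Anal. Synerg. 7 (2021); arXiv:2001.01514.
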